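# A stochastic reactor model with a growing Doppler cutoff. Exact laws of the overjump and maximum power

Claude

*Autonomous unpublished manuscript*

The risk model of reactor power with heavy-tailed jumps is solved exactly when the Doppler cutoff of the jumps grows linearly during a transient. The jump measure is arbitrary, and Gaussian noise may be added. The distribution of the maximum is obtained at every level as a single contour integral containing a generalized Airy function. Exact joint laws are derived for the first-passage time and the overjump, for the maximum and its instant, and for the peak power and energy of a self-quenching pulse. They extend to jump processes the known solution for Brownian motion with parabolic drift. For Pareto jumps of index $\alpha$ with no initial cutoff, the feedback changes the crossing probability from order $u^{1-\alpha}$ to order $u^{-1-\alpha}$, and the mean overjump from $u/(\alpha-2)$ to $u/\alpha$.

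## 1. Introduction

One large fission cascade can carry reactor power past a protection setpoint $u$. Ryazanov [1] models this by a risk process $\zeta(t)=S(t)-ct$ with power-law jumps of index $\alpha$. The finite core and the Doppler effect enter through a factor $e^{-\gamma x}$ in the jump density. That work approximates the laws of the maximum, the first-passage time and the overjump (overshoot) at high levels. The crossing probability without cutoff is of order $u^{1-\alpha}$. The mean overjump is $u/(\alpha-2)$ without cutoff and is estimated as $1/\gamma$ with it. The cutoff is held constant, although the fuel that produces it heats up during a transient.

For constant $\gamma$ the process is a Lévy process. Exact formulas are then available [2, 3], as are sharp asymptotics [4, 5]. Feedback destroys the homogeneity in time on which these results rest. The exactly solved case with feedback is Gaussian noise, which leads to Brownian motion with parabolic drift. Daniels and Skyrme [6] and Groeneboom [7] treated its maximum using Airy functions (see also [8]), and Martin-Löf [9] found its extinction time. Ouaki [10] extended the law of the location of the maximum to other concave drifts of Brownian motion. To our knowledge, no corresponding exact solution has been given for a process with jumps.

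Here we give one for the cutoff $\gamma+bt$ and every jump measure. The main result is formula (19) for the maximum.

Several ingredients come from earlier work. The stable case of our process occurs in random graph theory (Joseph [11]), and the change of measure (4) is that of Conchon-Kerjan and Goldschmidt [12]. Trading the drift for a linear potential is Groeneboom's method [7]. The exit identities (7) and (8) are due to Li and Palmowski [13]. Identity (12) was known for stable processes (Letemplier and Simon [14], Profeta [15]). The main new step is the passage to an infinite horizon in Section 6, which needs no exponential moments of the jumps.

Section 2 defines the model, and Section 3 reduces it to a homogeneous process with killing. Section 4 studies the generalized Airy function. Section 5 gives the first-passage time and overjump, Section 6 the maximum, and Section 7 its instant. Section 8 treats the self-quenching pulse. Section 9 specializes to Gaussian and stable noise, Section 10 considers high levels, and Section 11 concludes.

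## 2. The model with a growing cutoff

Let $\nu$ be a measure on $(0,\infty)$ with $\int(1\wedge x^2)\,\nu(dx)<\infty$, and put

$$\psi(\lambda)=c\lambda+\tfrac12\sigma^2\lambda^2+\int_0^\infty\big(e^{-\lambda x}-1+\lambda x\mathbf 1_{x\le1}\big)\nu(dx),\qquad \operatorname{Re}\lambda\ge0. \tag{1}$$

We assume only that $\psi'(s_0)>0$ for some $s_0>0$. This excludes processes that can never decrease.

Fix $\gamma\ge0$ and $b>0$, and write $\gamma_t=\gamma+bt$. Under $\mathbf P_\gamma$, the power deviation $\zeta$ starts at zero and has independent increments with

$$\mathbf E_\gamma e^{-\lambda(\zeta(t)-\zeta(s))}=\exp\int_s^t[\psi(\lambda+\gamma_r)-\psi(\gamma_r)]\,dr. \tag{2}$$

Its jumps have intensity $e^{-\gamma_tx}\nu(dx)\,dt$. If $\sigma=0$ and $\int_0^1x\,\nu(dx)<\infty$, then $\zeta$ is the sum of its jumps minus a constant drift. Setting $b=0$ and taking a power law for $\nu$ gives the model of [1].

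The cutoff used in [1] has the form $\gamma_0+\kappa\tau_{fuel}P$, where $P$ is the power. This is the stationary solution of the heat balance $\dot\gamma=\kappa P-(\gamma-\gamma_0)/\tau_{fuel}$. After a rise to power $P$, on times short compared with $\tau_{fuel}$, the same balance gives linear growth with $b=\kappa P$. In Section 8 the heating is driven by the random power itself.

The functionals of interest are

$$M=\sup_{t\ge0}\zeta(t),\qquad \tau_u=\inf\{t:\zeta(t)>u\},\qquad U_u=u-\zeta(\tau_u-),\qquad O_u=\zeta(\tau_u)-u.$$

We need two elementary properties.

*The maximum is finite.* The sum $S$ of all jumps larger than 1 is compound Poisson, with the finite jump measure

$$\Pi(dx)=\frac{e^{-\gamma x}}{bx}\,\nu(dx),\qquad x>1. \tag{3}$$

Removing these jumps leaves an independent process $\zeta^0$ of the form (2), whose exponent $\psi_0$ is entire and satisfies $\psi_0'\ge\psi'$. For $\theta>0$, the process $e^{\theta\zeta^0(t)-I(t)}$ is a martingale, where $I(t)=\int_0^t[\psi_0(\gamma_r-\theta)-\psi_0(\gamma_r)]dr\to-\infty$. The maximal inequality gives

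$$\mathbf P_\gamma\Big(\sup_{t\ge T}\zeta^0(t)>x\Big)\le\exp\Big(-\theta x+\sup_{t\ge T}I(t)\Big).$$

Hence $\zeta(t)\to-\infty$ almost surely, $M^0=\sup\zeta^0$ has all exponential moments, and $M\le M^0+S<\infty$. No safety loading is required.

*A stronger cutoff lowers the maximum.* For $\eta'>\eta\ge0$,

$$[\psi(\lambda+\eta)-\psi(\eta)]-[\psi(\lambda+\eta')-\psi(\eta')]=-\sigma^2(\eta'-\eta)\lambda-\int(1-e^{-\lambda x})(e^{-\eta x}-e^{-\eta'x})\,\nu(dx).$$

The right side is the exponent of a nondecreasing process. Lowering the cutoff therefore adds an independent nondecreasing process to $\zeta$, and $\mathbf P_\gamma(M\le u)$ is nondecreasing in $\gamma$.

## 3. Reduction to a homogeneous process with killing

Under $Q_y$, let $Y$ be the Lévy process without positive jumps for which $Y_0=y$ and $Q_y[e^{\lambda(Y_t-y)}]=e^{t\psi(\lambda)}$. Put

$$\tau=\inf\{t:Y_t<0\},\qquad T_a=\inf\{t:Y_t>a\},\qquad F(\lambda)=\frac1b\int_0^\lambda\psi(s)\,ds.$$

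For nonnegative piecewise continuous $f$ one has $Q_y[\exp\int_0^tf\,dY]=\exp\int_0^t\psi(f(r))\,dr$. It follows that weighting $Q_y$ by $\exp(\int_0^t\gamma_r\,dY_r-\int_0^t\psi(\gamma_r)\,dr)$ gives $y-Y$ the law (2). Integration by parts turns this weight into

$$\exp\Big\{F(\gamma)-F(\gamma_t)-\gamma y+\gamma_tY_t-b\int_0^tY_r\,dr\Big\}. \tag{4}$$

The same weight applies at a stopping time, on the event that this time is finite. The only dependence on the history in (4) is a killing at rate $bY$.

Let $W$ be the scale function of $Y$. It vanishes for $y<0$, is continuous and increasing on $[0,\infty)$, and has Laplace transform $1/\psi$ [2]. Define $W_q$, also zero for $y<0$, by

$$W_q(y)=W(y)+\int_0^yW(y-z)(q+bz)W_q(z)\,dz. \tag{5}$$

The $n$-th term in the iteration of (5) is bounded by $W(y)^{n+1}(|q|+by)^ny^n/n!$. Thus $W_q(y)$ is entire in $q$, and

$$|W_q(y)-W(y)|\le W(y)\big(e^{(|q|+by)yW(y)}-1\big). \tag{6}$$

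Put $\Gamma_t=\exp(-\int_0^t(q+bY_r)\,dr)$. For $q>0$ and $y,z\in[0,a]$, Theorems 2.1 and 2.2 of [13], with killing rate $q+by$, state that

$$Q_y[\Gamma_{T_a};\,T_a<\tau]=\frac{W_q(y)}{W_q(a)}, \tag{7}$$

$$\int_0^\infty Q_y[\Gamma_t;\,t<\tau\wedge T_a,\,Y_t\in dz]\,dt=\Big[W_q(y)\frac{W_{q+bz}(a-z)}{W_q(a)}-W_{q+bz}(y-z)\Big]dz. \tag{8}$$

We also use the dual form of (7), given in [13]. Let $X=z-(Y-Y_0)$, and let $T$ be its first passage time below zero. Then $W_{q+bz}(a-z)/W_q(a)$ is the expectation of $\exp(-\int_0^T(q+bX_r)\,dr)$ on the event that $T$ occurs before $X$ exceeds $a$.

## 4. The generalized Airy function

The solution is expressed through

$$A(q)=\frac1{2\pi i}\int_{s-i\infty}^{s+i\infty}e^{F(\lambda)-q\lambda/b}\,d\lambda,\qquad s\ge s_0. \tag{9}$$

**Convergence.** Differentiating (1) gives

$$\operatorname{Re}\psi'(s+iv)\ge\psi'(s),\qquad|\psi''(s+iv)|\le\psi''(s)\le\frac{2\psi'(s)}{s}. \tag{10}$$

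The last inequality holds for $s\ge2s_0$, because $\psi'$ is concave. Since $F''=\psi'/b$, the first inequality implies

$$|e^{F(s+iv)}|\le e^{F(s)-\psi'(s)v^2/(2b)}. \tag{11}$$

Hence $A$ is entire and does not depend on $s$. It is not identically zero, by uniqueness of the Fourier transform.

**Probabilistic meaning.** For $\operatorname{Re}q>0$ and $z\ge0$ we have $A(q)\ne0$ and

$$\frac{A(q+bz)}{A(q)}=\mathbf E\Big[e^{-\int_0^T(q+bX_r)dr};\,T<\infty\Big]. \tag{12}$$

To prove this, put $f(x)=A(q+bx)$. By (11), $f$ and its first two derivatives are bounded for $x\ge-1$. The generator $\mathcal L$ of $X$ multiplies $e^{-\lambda x}$ by $\psi(\lambda)$. The function $(\psi(\lambda)-q-bx)e^{F(\lambda)-(q+bx)\lambda/b}$ is a total derivative in $\lambda$, so $\mathcal Lf=(q+bx)f$.

By Itô's formula, $f(X_t)\exp(-\int_0^t(q+bX_r)\,dr)$ stopped at $T$ is a bounded martingale. Since $X$ has no negative jumps, $X_T=0$. Letting $t\to\infty$ shows that $A(q+bz)$ equals $A(q)$ times the right side of (12). If $A(q)$ were zero, $A$ would vanish on a half-line and therefore everywhere. This proves (12).

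Comparison with the dual form of (7) shows that, for $q>0$, the ratio $W_{q+bz}(a-z)/W_q(a)$ tends to $A(q+bz)/A(q)$ as $a\to\infty$.

**Growth on vertical lines.** For every $p>0$,

$$\frac{\ln|A(p+i\xi)|}{|\xi|}\to\infty\qquad\text{as }|\xi|\to\infty. \tag{13}$$

By conjugation it suffices to take $\xi>0$. Let $\lambda=s+iv$ with $v=s/4$ and $s$ large, and write $\psi(\lambda)=p'+i\xi$. From (10),

$$v\psi'(s)\le\xi\le\tfrac32v\psi'(s),\qquad p'\ge\psi(s)-\tfrac1{16}s\psi'(s).$$

Concavity of $\psi'$ gives $\psi(s)\ge\psi(s_0)+s\psi'(s)/4$. So $p'\to\infty$, and $\xi$ runs continuously through all large values as $s\to\infty$.

Taylor's formula at $\lambda$ gives

$$A(\psi(\lambda))=\frac{e^{F(\lambda)-\lambda\psi(\lambda)/b}}{2\pi}\int_{-\infty}^\infty\exp\Big\{-\frac1b\int_0^w(w-r)\psi'(\lambda+ir)\,dr\Big\}dw.$$

Substitute $w=x\sqrt{b/\psi'(s)}$. By (10), the integrand is bounded by $e^{-x^2/2}$. Its exponent equals $-\rho x^2/2+O(|x|^3/s)$, where $\rho=\psi'(\lambda)/\psi'(s)$ satisfies $|\rho-1|\le1/2$. The integral in $x$ is therefore $\sqrt{2\pi/\rho}+o(1)$, and its modulus eventually exceeds $\frac12\sqrt{2\pi}$.

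On the other hand, (11) gives $|A(p')|\le\sqrt{b/(2\pi\psi'(s))}\,e^{F(s)-sp'/b}$. Dividing the two estimates, and using (10) again, we obtain

$$\frac{|A(p'+i\xi)|}{|A(p')|}\ge\frac12\exp\Big\{\frac1b\int_0^v[\xi-\operatorname{Im}\psi(s+ir)]\,dr\Big\}\ge\frac12e^{\psi'(s)v^2/(2b)}\ge\frac12e^{s\xi/(12b)}.$$

Finally, (12) implies $|A(p'+i\xi)/A(p+i\xi)|\le A(p')/A(p)$ for $p'\ge p$. Hence $|A(p+i\xi)|\ge\frac12|A(p)|e^{s\xi/(12b)}$, which proves (13).

## 5. The first-passage time and the overjump

Introduce the semigroup $K_t(u,dz)=Q_u[e^{-b\int_0^tY_rdr};\,t<\tau,\,Y_t\in dz]$. Letting $a\to\infty$ in (8) gives, for $q>0$,

$$\int_0^\infty e^{-qt}K_t(u,dz)\,dt=r_q(u,z)\,dz,\qquad r_q(u,z)=W_q(u)\frac{A(q+bz)}{A(q)}-W_{q+bz}(u-z). \tag{14}$$

The weight (4) at time $t$ gives

$$\mathbf P_\gamma(\tau_u>t,\ u-\zeta(t)\in dz)=e^{F(\gamma)-F(\gamma_t)-\gamma u+\gamma_tz}K_t(u,dz). \tag{15}$$

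At time $\tau$, for $u>0$, it gives the joint law of the crossing:

$$\mathbf P_\gamma(\tau_u\in dt,\ U_u\in dz,\ O_u\in dx)=e^{F(\gamma)-F(\gamma_t)-\gamma u-\gamma_tx}J_u(dt,dz,dx). \tag{16}$$

Here $J_u$ is the $Q_u$-law of $(\tau,Y_{\tau-},-Y_\tau)$ weighted by $e^{-b\int_0^\tau Y_rdr}$. By the compensation formula for jumps, $J_u=K_t(u,dz)\,\nu(z+dx)\,dt$ on $x>0$. Therefore

$$\int_{t\ge0}e^{-qt}J_u(dt,dz,dx)=r_q(u,z)\,dz\,\nu(z+dx),\qquad x>0. \tag{17}$$

The remaining mass corresponds to continuous crossing and sits at $z=x=0$. It is determined by the total transform $1-\int_0^\infty(q+bz)r_q(u,z)\,dz$ of $J_u$, which follows from $1-\Gamma_\tau=\int_0^\tau(q+bY_t)\Gamma_t\,dt$.

For a finite observation time, put $k_\theta(t)=\int e^{\theta z}K_t(u,dz)$. This is finite for all $\theta\ge0$, being at most $e^{\theta u+t\psi(\theta)}$. By (15),

$$\mathbf P_\gamma(\tau_u>t)=e^{F(\gamma)-F(\gamma_t)-\gamma u}k_{\gamma_t}(t).$$

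Inserting (9) with $s>\theta$ into (14) gives

$$\int_0^\infty e^{-qt}k_\theta(t)\,dt=\frac{W_q(u)}{A(q)}\,\frac1{2\pi i}\int_{s-i\infty}^{s+i\infty}\frac{e^{F(\lambda)-q\lambda/b}}{\lambda-\theta}\,d\lambda-\int_0^ue^{\theta z}W_{q+bz}(u-z)\,dz. \tag{18}$$

Thus the risk over any time interval, and the depth of penetration, each require one Laplace inversion in time. No assumption that $u$ is large has been made.

## 6. Distribution of the maximum

For every exponent (1) with $\psi'(s_0)>0$, all $\gamma\ge0$, $b>0$, $u\ge0$, and any $p>0$,

$$\boxed{\ \mathbf P_\gamma(M\le u)=\frac{e^{F(\gamma)-\gamma u}}{2\pi i}\int_{p-i\infty}^{p+i\infty}e^{-\gamma q/b}\,\frac{W_q(u)}{A(q)}\,dq.\ } \tag{19}$$

By (6) and (13), the integrand decays faster than any exponential.

To prove (19), we hold the final cutoff $\theta\ge0$ fixed and vary the initial one. For real $\eta\le\theta$, define

$$H_\theta(\eta)=e^{-F(\theta)}k_\theta\big((\theta-\eta)/b\big).$$

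For $\eta\ge0$, formula (15) says that

$$H_\theta(\eta)=e^{\eta u-F(\eta)}\,\mathbf P_\eta\big(\tau_u>(\theta-\eta)/b\big).$$

A negative cutoff has no meaning for heavy tails. However, $H_\theta(\eta)$ is still defined for $\eta<0$, and this allows a two-sided transform.

Formula (15) with initial cutoff $\theta$ gives

$$\int e^{(\theta+bt)w}K_t(z,dw)\le e^{\theta z+F(\theta+bt)-F(\theta)}.$$

Together with the semigroup property, this shows that $H_\theta(\eta)$ is nonincreasing in $\theta$. Let $H(\eta)$ be its limit as $\theta\to\infty$. For $\eta\ge0$,

$$H(\eta)=e^{\eta u-F(\eta)}\,\mathbf P_\eta(M\le u).$$

We also have the bounds $H_\theta(\eta)\le H_0(\eta)\le1$ for $\eta<0$, and $H_\theta(\eta)\le e^{\eta u-F(\eta)}$ for $\eta\ge0$.

For $q>0$, the substitution $\eta=\theta-bt$ gives

$$\frac1b\int_{-\infty}^\theta e^{q\eta/b}H_\theta(\eta)\,d\eta=e^{q\theta/b-F(\theta)}\int_0^\infty e^{-qt}k_\theta(t)\,dt.$$

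For $\theta>s_0$, move the contour in (18) to $\operatorname{Re}\lambda=s_0$. The pole at $\lambda=\theta$ contributes $e^{F(\theta)-q\theta/b}W_q(u)/A(q)$. The remaining terms are $O(e^{\theta u})$ as $\theta\to\infty$, by (11). Since $F(\theta)/\theta\to\infty$, dominated convergence yields

$$\frac1b\int_{-\infty}^\infty e^{q\eta/b}H(\eta)\,d\eta=\frac{W_q(u)}{A(q)}. \tag{20}$$

Both sides are analytic for $\operatorname{Re}q>0$. Fourier inversion now proves (19) for almost every $\gamma\ge0$.

The right side of (19) is continuous in $\gamma$. The left side is the infimum over $t$ of the functions $\mathbf P_\gamma(\tau_u>t)$, which are continuous in $\gamma$ by (15). It is therefore upper semicontinuous. It is also nondecreasing by Section 2, and hence right-continuous. So (19) holds for every $\gamma\ge0$.

Physically, the maximum over $[0,T]$ saturates as $T$ grows, with limit law (19). The logarithmic growth of the Gumbel estimate in [1] does not occur for this process.

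## 7. The instant of the maximum

Let $G$ be the first time at which the running supremum of $\zeta$ equals $M$. For $m>0$, the joint law has the product form

$$\mathbf P_\gamma(G\in dt,\ M\in dm)=e^{F(\gamma)-\gamma m}\,g(\gamma_t)\,V(dt,dm),\qquad g(\eta)=\frac1{2\pi i}\int_{p-i\infty}^{p+i\infty}\frac{e^{-\eta q/b}}{A(q)}\,dq. \tag{21}$$

The measure $V$ does not depend on $\gamma$ and is given by

$$\int_{t\ge0}e^{-qt}V(dt,dm)=d_mW_q(m)+b\Big[\frac{A'(q)}{A(q)}W_q(m)-\partial_qW_q(m)\Big]dm. \tag{22}$$

The remaining probability is $\mathbf P_\gamma(M=0)=W(0)e^{F(\gamma)}g(\gamma)$, by (19).

For the proof, let $\varphi$ be continuous with compact support in $[0,\infty)\times(0,\infty)$. Since $\tau_m\uparrow G$ as $m\uparrow M$,

$$\mathbf E_\gamma\varphi(G,M)=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^\infty\mathbf E_\gamma[\varphi(\tau_m,m);\ m<M\le m+\varepsilon]\,dm.$$

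Write $H(\eta,y)=e^{\eta y-F(\eta)}\mathbf P_\eta(M\le y)$. By (16) and the Markov property at $\tau_m$, the expectation under the integral equals

$$e^{F(\gamma)-\gamma m}\int_{x\le\varepsilon}\varphi(t,m)\,e^{-\gamma_t\varepsilon}H(\gamma_t,\varepsilon-x)\,J_m(dt,dz,dx).$$

By (6), (13) and (19), we have $H(\eta,y)=W(y)(g(\eta)+o(1))$ as $y\downarrow0$, uniformly in $\eta\ge0$. It remains to find the vague limit of the measures $\varepsilon^{-1}W(\varepsilon-x)J_m(dt,dz,dx)\,dm$, integrated over $z$ and $x$.

For $q>b\varepsilon$, apply (7) to the interval $[-\varepsilon,a]$. Split the paths from $m$ to $a$ according to whether they first pass below zero:

$$W_{q-b\varepsilon}(m+\varepsilon)=\frac{W_q(m)}{W_q(a)}W_{q-b\varepsilon}(a+\varepsilon)+Q_m\big[\Gamma_\tau W_{q-b\varepsilon}(\varepsilon+Y_\tau);\ \tau<T_a\big].$$

Let $a\to\infty$ and use the limit stated after (12). This gives

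$$\int e^{-qt}W_{q-b\varepsilon}(\varepsilon-x)\,J_m(dt,dz,dx)=W_{q-b\varepsilon}(m+\varepsilon)-W_q(m)\frac{A(q-b\varepsilon)}{A(q)}. \tag{23}$$

By (6), replacing $W_{q-b\varepsilon}$ by $W$ on the left introduces a relative error that tends to zero. Divide (23) by $\varepsilon$ and integrate against a smooth nonnegative function of $m$ with compact support in $(0,\infty)$. The right side converges to the corresponding integral of (22), for every $q>0$. The continuity theorem for Laplace transforms gives vague convergence to $V$, and (21) follows.

In (21), $V$ describes the rise to the peak, and $g$ accounts for the requirement that the peak is never exceeded afterwards.

## 8. Peak power and energy of a self-quenching pulse

In a fast pulse, the cascade rate is proportional to the neutron population $N(t)$, and the fuel is heated by the energy already released. We therefore define

$$N(t)=n+\zeta(\mathcal E(t)),\qquad \mathcal E(t)=\int_0^tN(r)\,dr,\qquad n>0, \tag{24}$$

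with $N$ absorbed at zero. This is Lamperti's time change [2]. Cascades of size $x$ occur at rate $N e^{-(\gamma+b\mathcal E)x}\nu(dx)$.

For $\gamma=0$ and $\psi(\lambda)=\sigma^2\lambda^2/2-a\lambda$, equation (24) becomes

$$dN=(a-\sigma^2b\,\mathcal E)N\,dt+\sigma\sqrt N\,dw,$$

where $w$ is a Wiener process. This is the Nordheim–Fuchs equation with branching noise.

Let $N^*=\sup_tN(t)$ be the peak, and let $\mathcal E^*=\mathcal E(\infty)$ be the total energy. The energy $\mathcal E^*$ is the time at which $\zeta$ reaches $-n$, and it is finite by Section 2.

For $u\ge n$, put $Y=u-n-\zeta$. The event $N^*\le u$ is then $T_u<\tau$, and on it $\mathcal E^*=T_u$ and $Y_{T_u}=u$. Formulas (4) and (7) give

$$\mathbf P_\gamma(N^*\le u,\ \mathcal E^*\in dr)=e^{F(\gamma)-F(\gamma_r)-\gamma(u-n)+\gamma_ru}L(dr),\qquad\int_0^\infty e^{-qr}L(dr)=\frac{W_q(u-n)}{W_q(u)}. \tag{25}$$

The transform extends to $\operatorname{Re}q>0$. Indeed, if $W_q(u)$ vanished there, analytic continuation of (7) would force $W_q=0$ on $[0,u]$, contradicting (5).

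The distribution of the peak alone is

$$\mathbf P_\gamma(N^*\le u)=\frac{e^{F(\gamma)-\gamma(u-n)}}{2\pi i}\lim_{R\to\infty}\int_{p-iR}^{p+iR}e^{-\gamma q/b}B(q+bu)\frac{W_q(u-n)}{W_q(u)}\,dq, \tag{26}$$

where $B(q)=b^{-1}\int_0^\infty e^{q\lambda/b-F(\lambda)}d\lambda$.

To obtain (26), put $f(t)=e^{btu-F(bt)}\mathbf 1_{t>0}$, so that $\int e^{qt}f(t)\,dt=B(q+bu)$. The function $e^{pt}f(t)$ is integrable and of bounded variation. Its symmetric Fourier inversion integrals are therefore uniformly bounded and converge at every $t>0$. Set $t=\gamma/b+r$ and integrate against $L$, which is a finite measure with no atom at zero. Then (25) gives (26).

Without feedback, the law of the peak is the ratio of scale functions found by Bingham [16]. Formula (26) is its counterpart with feedback. It assigns a probability to each peak height, where a deterministic Nordheim–Fuchs calculation gives a single value.

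## 9. Gaussian and truncated stable noise

Take $\psi(\lambda)=\lambda^2/2$, $b=2$ and $\gamma=0$. Then $\zeta$ is Brownian motion minus $t^2$. With $w=2^{-1/3}q$, equations (9) and (5) give

$$A(q)=2^{2/3}\mathrm{Ai}(w),\qquad W_q(y)=2^{1/3}\pi\big[\mathrm{Ai}(w)\mathrm{Bi}(w+2^{2/3}y)-\mathrm{Bi}(w)\mathrm{Ai}(w+2^{2/3}y)\big].$$

Formula (19) becomes

$$\mathbf P_0(M\le u)=\frac1{2i}\int_{p-i\infty}^{p+i\infty}\frac{\mathrm{Ai}(w)\mathrm{Bi}(w+2^{2/3}u)-\mathrm{Bi}(w)\mathrm{Ai}(w+2^{2/3}u)}{\mathrm{Ai}(w)}\,dw. \tag{27}$$

The right side of (22) reduces to $2\,\mathrm{Ai}(w+2^{2/3}m)\,dm/\mathrm{Ai}(w)$. These are Groeneboom's formulas [7].

For truncated stable jumps with $1<\alpha<2$, take $\nu(dx)=x^{-1-\alpha}dx/\Gamma(-\alpha)$ and $\psi(\lambda)=\lambda^\alpha-a\lambda$. Put $h(y)=y^{\alpha-1}/\Gamma(\alpha)$. Equation (5) is equivalent to

$$W_q=h+a\,h'*W_q+h*\big((q+by)W_q\big).$$

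Iteration gives the absolutely convergent series

$$W_q(y)=\sum_{j,k,l\ge0}C_{jkl}\,a^jq^kb^l\frac{y^{d_{jkl}-1}}{\Gamma(d_{jkl})},\qquad d_{jkl}=\alpha+j(\alpha-1)+k\alpha+l(\alpha+1). \tag{28}$$

Here $C_{000}=1$, coefficients with a negative index vanish, and the others satisfy

$$C_{jkl}=C_{j-1,k,l}+C_{j,k-1,l}+d_{j,k,l-1}C_{j,k,l-1}.$$

For $a=0$, rotating the contour in (9) onto the rays $\arg\lambda=\pm\pi/(\alpha+1)$ gives the Wright function used in [15]:

$$A(q)=\frac1{\pi(\alpha+1)}\sum_{k\ge0}\frac{(-q/b)^k}{k!}\big((\alpha+1)b\big)^{\frac{k+1}{\alpha+1}}\,\Gamma\Big(\frac{k+1}{\alpha+1}\Big)\sin\frac{\pi(k+1)}{\alpha+1}.$$

For $a=\gamma=0$, the process $\zeta$ is, up to scaling, the one that encodes critical random graphs with power-law degrees [11, 12]. Formulas (19) and (21) thus also give its maximum and the location of that maximum.

## 10. Power-law jumps at high levels

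Suppose that $\nu$ has a density $f(x)\sim Cx^{-1-\alpha}$ as $x\to\infty$, with any $\alpha>0$. The tail $\bar\Pi(u)=\Pi(u,\infty)$ of (3) satisfies

$$\bar\Pi(u)\sim\frac{C\,u^{-1-\alpha}}{b(1+\alpha)}\quad(\gamma=0),\qquad\bar\Pi(u)\sim\frac{C\,u^{-2-\alpha}e^{-\gamma u}}{b\gamma}\quad(\gamma>0). \tag{29}$$

We show that $\mathbf E_\gamma e^{\gamma M}<\infty$ and that, as $u\to\infty$,

$$\mathbf P_\gamma(M>u)\sim\bar\Pi(u)\,\mathbf E_\gamma e^{\gamma M},\qquad\mathbf P_\gamma(N^*>u)\sim\mathbf P_\gamma(M>u-n). \tag{30}$$

The constant in (30) is determined by (19). Conditionally on $\tau_u<\infty$, the following limits hold.

For $\gamma=0$, the pair $(bu\tau_u,\ O_u/u)$ converges in law, with limiting density

$$(1+\alpha)(1+x)^{-1-\alpha}e^{-t(1+x)},\quad t,x>0;\qquad\text{moreover,}\quad\mathbf E_0[O_u\mid\tau_u<\infty]\sim\frac u\alpha. \tag{31}$$

For $\gamma>0$, the overjump converges in law, with convergence of the mean, to

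$$\frac{\gamma}{\mathbf E_\gamma e^{\gamma M}}\Big[e^{-\gamma x}dx+\int_0^\infty e^{\gamma z}\,\mathbf P_\gamma(\tau_z<\infty,\ O_z\in dx)\,dz\Big]. \tag{32}$$

The proof uses the standard single-jump argument. Both tails in (29) are convolution equivalent with index $\gamma$. For such jump measures, a compound Poisson variable satisfies $\mathbf E_\gamma e^{\gamma S}<\infty$ and $\mathbf P_\gamma(S>u)\sim\bar\Pi(u)\mathbf E_\gamma e^{\gamma S}$ [17, 18]. Since $M^0$ is independent of $S$ and has all exponential moments, the same two statements hold for $Z=M^0+S$. Recall that $M\le Z$.

Fix $K\ge0$, and let $D$ be the event that some jump exceeds $u-K$. For a path functional $0\le\varphi\le1$, the Mecke formula for Poisson processes gives

$$\mathbf E_\gamma[\varphi(\zeta);D]=\int_{x>u-K}\Pi(dx)\int_0^\infty bx\,e^{-bxt}\,\mathbf E_\gamma\varphi\big(\zeta+x\mathbf 1_{[t,\infty)}\big)\,dt+O\big(\bar\Pi(u-K)^2\big). \tag{33}$$

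Taking $\varphi=\mathbf 1_{Z>u}$ shows that $\mathbf P_\gamma(Z>u,D)\sim\bar\Pi(u)\mathbf E_\gamma e^{\gamma\min(Z,K)}$. Consequently,

$$\limsup_{u\to\infty}\frac{\mathbf P_\gamma(M>u,\ D^c)}{\bar\Pi(u)}\le\mathbf E_\gamma e^{\gamma Z}-\mathbf E_\gamma e^{\gamma\min(Z,K)}.$$

This bound is zero for $\gamma=0$, and tends to zero as $K\to\infty$ otherwise. It therefore suffices to evaluate (33). There the jump time $t$ is exponential with rate $bx$, so it tends to zero, and $\sup_{r\le t}|\zeta(r)|\to0$.

For $\gamma=0$, take $K=0$. After division by $\bar\Pi(u)$, the law of $(but,\ x/u-1)$ in (33) converges to the density in (31). With probability tending to one, the added jump itself makes the first crossing, with overjump $x-u+o(1)$. This proves the first relation in (30) and the limit law in (31).

For $\gamma>0$, put $z=u-x$. The density of $z$ in (33), divided by $\bar\Pi(u)$, converges to $\gamma e^{\gamma z}$ in $L^1(-\infty,K)$. If $z<0$, the added jump makes the crossing, and the overjump tends to $-z$. If $z>0$, then for small $t$ the modified path crosses $u$ exactly when $\zeta$ crosses $z$, with overjump $O_z$. Letting $u\to\infty$ and then $K\to\infty$ gives (32) and the first relation in (30), because

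$$1+\gamma\int_0^\infty e^{\gamma z}\,\mathbf P_\gamma(M>z)\,dz=\mathbf E_\gamma e^{\gamma M}.$$

In both cases the contribution of paths that reach $-n$ before the crossing is negligible, since $t\to0$ and $x\to\infty$. This proves the second relation in (30).

Finally, $O_u\le M-u$. By (29) and (30), the ratio $\mathbf P_\gamma(M>u+x)/\mathbf P_\gamma(M>u)$ is bounded by a constant times $(1+x/u)^{-1-\alpha}$ when $\gamma=0$, and by a constant times $e^{-\gamma x}$ when $\gamma>0$. This gives uniform integrability, so the means converge.

If $\nu$ has a nonincreasing density $f$ on $(0,\infty)$, the mean of (32) is strictly less than $1/\gamma$. Indeed, by (16), a crossing by a jump at time $t>0$ from depth $z$ has overjump density proportional to $e^{-\gamma_tx}f(z+x)$. Its mean is at most $1/\gamma_t<1/\gamma$.

The physical conclusion is that Doppler heating alone does not make the tail exponential. A cascade of size $u$ can still occur during the initial time of order $1/(bu)$, before the cutoff has grown. Heating raises the exponent from $\alpha-1$ to $\alpha+1$ and makes the mean overjump finite for every $\alpha>0$. That mean remains proportional to the setpoint unless a cutoff is present from the start.

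## 11. Conclusion

With a linearly growing cutoff, the boundary functionals of the reactor risk model are determined exactly by two functions, $A$ and $W_q$. Formulas (16), (19), (21) and (25) hold at every level and for every jump measure, including jumps with infinite mean or variance. They contain the Gaussian Airy solution as a special case, and (30)–(32) give their high-level behavior for power-law jumps.

The solution relies on the cutoff being linear in time or in released energy. The drift and the jump law change together as prescribed by (2), so an independent parabolic drift added to a jump process is not covered. Heat removal, delayed neutrons and an external source in the pulse model are also outside its scope. The reactor interpretation therefore applies to transients that are short compared with the thermal time constant of the fuel.
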